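\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathbf{a}}
\newcommand{\dom}{\succcurlyeq}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\title{Integral motives of projective homogeneous varieties}
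\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Chow motives with integer coefficients of projective homogeneous varieties under arbitrary reductive groups, and their direct summands. Although the Krull--Schmidt property fails for these motives, we show that it holds up to Artin--Tate summands, and we compute their Grothendieck group. The class of a motive in this group is determined by its \emph{higher equivariant Tate traces} and by the Galois lattices formed by its geometric Chow groups. The isomorphism classes with given traces and lattices are parametrized by a finite set of double cosets. As an application, two reductive groups have the same higher Tits $p$-indexes for all $p$ if and only if the integral motives of their corresponding homogeneous varieties become isomorphic after adding the motive of the quasi-split variety of the same type.
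\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of projective homogeneous varieties by their Chow motives began with integer coefficients. Vishik proved that two quadrics of the same dimension have isomorphic motives exactly when their Witt indexes agree over all extensions of the base field \cite{Vishik}. Karpenko then showed that the analogous statement is false for Severi--Brauer varieties: their integral motives determine the Brauer class up to sign, whereas isotropy only determines the subgroup it generates \cite{criteria}. The Krull--Schmidt property fails as well \cite{CM}.

Most later work has therefore used coefficients in $\Z/p\Z$. Karpenko described the indecomposable summands for groups which become inner over a Galois $p$-extension \cite{upper}, \cite{outer}. De Clercq related motives to higher Tits $p$-indexes \cite{motequiv}, and De Clercq and Qu\'eguiner-Mathieu classified these motives by their higher Tate traces \cite{traces}. The three authors then treated $p'$-inner $p$-consistent groups by means of A-upper motives \cite{DKQ}. Results with finite coefficients were lifted to the integers, for groups of inner type, in \cite{PSZ} and \cite{SZ}. The work closest to ours is that of Lin, Sechin and Shinder \cite{LSS}. They prove that two summands of motives of projective homogeneous varieties which are isomorphic at every prime become isomorphic after adding Tate motives, provided that they are rationally Tate. They also study the set of motives locally isomorphic to a given one, and compute it for Severi--Brauer varieties.

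In this article we take integer coefficients and impose no condition on the group. Tate summands are then no longer enough (Example \ref{notTate}), and we use Artin--Tate summands instead. To a motive $M$ we attach the Artin--Tate motive $\fa M$ with the same geometric Chow groups. This extends to all degrees the retraction of \cite[\S4]{DKQ}. The information lost by $\fa$ is recovered from \emph{equivariant Tate traces}, that is, from Tate traces over Galois extensions, considered together with their Galois action. We show that if these agree for $M$ and $N$ at every prime, then
\[
M\oplus\fa N\simeq N\oplus\fa M .
\]

The article is organized as follows. Section \ref{notation} lists the results we quote, and \S\ref{retraction} introduces $\fa$. In \S\ref{tracesec} we prove the statement modulo $p$ that we need. Its proof adapts the minimality argument of \cite{traces} and \cite{DKQ}, and borrows from Green's indecomposability theorem \cite{Green} and Brou\'e's treatment of $p$-permutation modules \cite{Broue}. In \S\ref{decompositions} we prove the Krull--Schmidt property up to Artin--Tate summands (Theorem \ref{KS}). The classification is given in Theorems \ref{stable} and \ref{exact}; the passage to the integers is a form of Milnor patching \cite[\S2]{Milnor}. In \S\ref{equivalence} we characterize, with integer coefficients, the pairs of groups having the same higher Tits $p$-indexes (Theorem \ref{moteq}). For quadratic forms of nontrivial discriminant we show that no extra summand is needed (Proposition \ref{quadratic}).

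These results fall short of a full description of integral motives in terms of the groups, in two respects. First, we do not compute the double coset of Theorem \ref{exact} for a general pair of groups with the same higher Tits $p$-indexes. Second, our invariants see zero-cycles and not rational points. They do not decide whether an anisotropic involution of the first kind stays anisotropic over odd degree extensions; see \cite{Nokhodkar} for this open problem.

\section{Notation}
\label{notation}

Let $F$ be a field, $\bar F$ a separable closure, and $\Gamma_F=\Gal(\bar F/F)$. The ring $\Lambda$ is $\Z$ or a quotient of $\Z$, and $\F_p=\Z/p\Z$. We write $\CM(F,\Lambda)$ for the category of Chow motives \cite[\S64]{EKM}, $M(X)$ for the motive of a smooth projective variety $X$, and $M\{i\}$ for a Tate shift. We put
\[
\CH_i(M)=\Hom(\Lambda\{i\},M),\qquad \CH^i(M)=\Hom(M,\Lambda\{i\}).
\]
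The reduction of an integral motive $M$ modulo $n$ is denoted by $M/n$, so that $\Hom(M/n,N/n)=\Hom(M,N)/n$. We write $M_K$ for the restriction to an extension $K/F$, and $\bar M$ for $M_{\bar F}$. If $L/F$ is finite separable, $Y^F$ is the corestriction of an $L$-variety or $L$-motive $Y$. Its base change along a field embedding $\sigma$ is denoted by $Y_\sigma$.

A \emph{projective homogeneous variety} is the variety of parabolic subgroups of a given type in a reductive group $G$. These varieties $X_{G,\tau}$ are indexed by the subsets $\tau$ of the Dynkin diagram $D$ which are stable under the $\ast$-action; the empty set corresponds to the point. A \emph{flag variety} is a finite disjoint union of varieties $Y^F$, where $Y$ is projective homogeneous over a finite separable extension of $F$. We denote by $\cP(F,\Lambda)$ the category of direct summands of finite sums of shifts of motives of flag varieties. Using only flag varieties of dimension $0$, we get the subcategory $\cA(F,\Lambda)$ of \emph{Artin--Tate motives}.

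\begin{thm}[{\cite[Theorem 7.5]{CGM}, \cite[Theorem 7.4]{Brosnan}}]
\label{cells}
Let $X$ be a projective $G$-homogeneous variety, and let $Q$ be a parabolic $F$-subgroup of $G$ with Levi subgroup $H$. Then
\[
M(X)\simeq\bigoplus_\delta M(Z_\delta)\{n_\delta\},
\]
where $\delta$ runs over the $\Gamma_F$-orbits in the set of $Q$-orbits on $\bar X$. The variety $Z_\delta$ is the corestriction of a projective $H$-homogeneous variety over the field of definition of a member of $\delta$. The union of the members of $\delta$ is an affine fibration over $Z_\delta$ of relative dimension $n_\delta$, and the closure of its graph gives the inclusion of the corresponding summand.
\end{thm}

In particular, $M(X)$ is Artin--Tate when $G$ is quasi-split. Let $\cW$ be the Weyl group, and $\cW_S$ the subgroup generated by the reflections in $S\subset D$. The Schubert classes, indexed by $\cW/\cW_{D\setminus\tau}$, form a basis of $\CH_*(\bar X_{G,\tau})$, which $\Gamma_F$ permutes through the $\ast$-action.

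\begin{thm}[{\cite[Theorem 8.2]{CGM}, \cite[\S2]{outer}, \cite[Corollary 2.2]{upper}}]
\label{nil}
Let $M\in\cP(F,\Lambda)$, with $\Lambda=\Z$ or $\F_p$. The kernel of $\End M\to\End\bar M$ consists of nilpotent elements. If $\Lambda=\F_p$, the Krull--Schmidt property holds for $M$, and every endomorphism of $M$ has a positive power which is a projector.
\end{thm}

Fix a prime $p$. A smooth projective variety is \emph{isotropic} if it has a zero-cycle of degree prime to $p$. For connected smooth projective $F$-varieties, we write $Z\dom Z'$ if $Z'_{F(Z)}$ is isotropic. This means that there is a correspondence from $Z$ to $Z'$ of multiplicity $1\in\F_p$, so the relation is transitive. We write $Z\sim Z'$ if $Z\dom Z'\dom Z$. The \emph{upper motive} $U(Z)$ of a connected flag variety is the summand with $\CH^0\ne0$ in a complete decomposition of $M(Z)/p$.

\begin{thm}[{\cite[Theorem 1.1]{outer}}]
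\label{pinner}
Suppose that $G$ becomes of inner type over a Galois extension $E/F$ of $p$-power degree. Every indecomposable summand of the motive modulo $p$ of a projective $G$-homogeneous variety is a shift of $U(Y^F)$, where $Y$ is projective $G_L$-homogeneous and $F\subset L\subset E$.
\end{thm}

\section{A retraction onto Artin--Tate motives}
\label{retraction}

The functor $A\mapsto\CH_*(\bar A)$ identifies $\cA(F,\Lambda)$ with the category of direct summands of graded continuous permutation $\Lambda[\Gamma_F]$-modules of finite rank \cite[\S7]{CM}. For every $M\in\cP(F,\Lambda)$, the module $\CH_*(\bar M)$ is such a summand. We obtain an additive functor
\[
\fa\colon\cP(F,\Lambda)\to\cA(F,\Lambda),\qquad \fa M=\CH_*(\bar M).
\]
It is the identity on $\cA(F,\Lambda)$ and commutes with reduction of coefficients. We write $\fa_iM$ for the component of degree $i$. Homomorphisms $\fa M\to\fa N$ are always graded and $\Gamma_F$-equivariant. Such a homomorphism is called \emph{rational from $M$ to $N$} if it equals $\fa(f)$ for some $f\colon M\to N$.

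\begin{lemma}
\label{lifting}
Let $M,N\in\cP(F,\Lambda)$, with $\Lambda=\Z$ or $\F_p$.
\begin{enumerate}
\item If $f\colon M\to N$ and $g\colon N\to M$ have mutually inverse images under $\fa$, then $f$ is an isomorphism.
\item An idempotent which is rational from $M$ to $M$ is the image of a projector.
\item Two projectors on $M$ with the same image under $\fa$ define isomorphic summands.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\bar M$ is a sum of Tate motives, the kernel of $\End M\to\End\fa M$ is a nil ideal by Theorem \ref{nil}. This gives (2). It also shows that $gf$ and $fg$ are invertible in (1). For (3), apply (1) to the two products of the given projectors.
\end{proof}

For $M\in\cP(F,\Z)$, let $t(M)$ be the greatest common divisor of the degrees of the finite separable extensions $K/F$ such that $M_K$ is Artin--Tate. This number does not change if an Artin--Tate motive is added to $M$, and it is a multiple of $t(N)$ for every summand $N$ of $M$.

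\begin{lemma}
\label{congruence}
Let $M,N\in\cP(F,\Z)$, and let $t$ be a multiple of $t(M\oplus N)$. A homomorphism $\fa M\to\fa N$ which is congruent modulo $t$ to a rational one is rational. If the prime $p$ does not divide $t(M)$, then $M/p\simeq\fa M/p$.
\end{lemma}

\begin{proof}
Let $\phi\colon\fa M\to\fa N$ be a homomorphism. If $M_K$ and $N_K$ are Artin--Tate, then $\phi$ comes from a morphism $M_K\to N_K$. The norm of this morphism induces the sum of the Galois conjugates of $\phi$, which is $[K:F]\phi$. Hence $t\phi$ is rational, and the first assertion follows. In particular, multiplication by $t(M)$ is rational from $M$ to $\fa M$ and from $\fa M$ to $M$. The second assertion now follows from Lemma \ref{lifting}(1).
\end{proof}

We will also use the following version of Whitehead's lemma, which is checked by multiplying the two matrices in both orders.

\begin{lemma}
\label{matrix}
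Let $f\colon A\to B$ and $g\colon B\to A$ be any morphisms in an additive category. Then
\[
\theta(f,g)=\begin{pmatrix}2f-fgf&1-fg\\1-gf&-g\end{pmatrix}\colon A\oplus B\to B\oplus A
\]
is an isomorphism, with inverse $\begin{pmatrix}g&1-gf\\1-fg&fgf-2f\end{pmatrix}$. \qed
\end{lemma}

\section{Equivariant Tate traces}
\label{tracesec}

In this section the coefficients are in $\F=\F_p$.

\begin{dfn}
For a motive $M$, let $T_i(M)$ be the quotient of $\CH_i(M)$ by the subspace orthogonal to $\CH^i(M)$ under composition. Let $K/F$ be a field extension and $K'/K$ a finite Galois extension. The $\F[\Gal(K'/K)]$-modules $T_i(M_{K'})$, for all such $K'/K$ and all $i$, are the \emph{higher equivariant Tate traces} of $M$.
\end{dfn}

The functor $T_i$ is additive, and $\dim T_i(M)$ is the multiplicity of $\F\{i\}$ in $M$. So, forgetting the Galois action, we recover the Tate traces of \cite{traces}. For a smooth projective variety $X$, the space $T_0(M(X))$ has a basis indexed by the isotropic connected components of $X$; the coordinates of a zero-cycle are its degrees on these components. If $X$ is not isotropic, then $T_i(M(X))=0$ for all $i$.

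Fix a finite Galois extension $E/F$. We denote by $\cP_E$ the subcategory of $\cP(F,\F)$ obtained by using only the varieties $Y^F$, where $Y$ is defined over an intermediate field of $E/F$ and is homogeneous under a group which is inner over $E$. Any object of $\cP(F,\F)$ lies in $\cP_E$ for $E$ large enough.

\begin{lemma}
\label{carrier}
Let $U\in\cP_E$ be indecomposable. There exist an intermediate field $L$ with $[E:L]$ a power of $p$, a projective homogeneous $L$-variety $Y$, and an integer $i$, such that $U$ is a summand of $M(Y^F)\{i\}$ and $\F\{i\}$ is a summand of $U_{L(Y)}$.
\end{lemma}

\begin{proof}
Assume first that $\Gal(E/F)$ is a $p$-group. We claim that $U$ is a shift of $U(Y^F)$, for some $Y$ as in the definition of $\cP_E$. For such a $Y$, the module $\fa_0M(Y^F)$ is a transitive permutation module for a $p$-group, hence is indecomposable. Therefore the upper motive is the only summand with $\fa_0\ne0$ in a complete decomposition of $M(Y^F)$. The same holds over every intermediate field.

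Each intermediate field of $E/F$ is reached from $F$ by cyclic extensions of degree $p$. By Theorem \ref{pinner}, it is thus enough to show that corestriction along such a step $F_1/F_0$ takes an upper motive $U(Z)$ of the above kind to $U(Z^{F_0})$. The restriction of $U(Z)^{F_0}$ to $F_1$ is the sum of the Galois conjugates of $U(Z)$. By Theorem \ref{nil}, each nonzero summand of $U(Z)^{F_0}$ contains one of these conjugates over $F_1$, and so has $\fa_0\neq0$. As $U(Z)^{F_0}$ is a summand of $M(Z^{F_0})$, it is the upper motive. This proves the claim.

In general, let $F'$ be the fixed field of a Sylow $p$-subgroup of $\Gal(E/F)$. Since $[F':F]$ is prime to $p$, the motive $U$ is a summand of $(U_{F'})^F$. Hence it is a summand of $V^F$ for some indecomposable summand $V$ of $U_{F'}$. By the claim, $V\simeq U(Y^{F'})\{i\}$, with $Y$ defined over a field $L$ between $F'$ and $E$. Thus $U$ is a summand of $M(Y^F)\{i\}$. The structure morphism $M(Y^{F'})\to\F$ factors through the projection onto the upper motive, and the generic point gives a section of it over $L(Y)$. So $\F\{i\}$ is a summand of $V_{L(Y)}$, hence of $U_{L(Y)}$.
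\end{proof}

In the terminology of \cite{DKQ}, the motive $U\{-i\}$ is an A-upper motive of $Y^F$.

\begin{prop}
\label{modp}
Let $M,N\in\cP_E$. Assume that the $\Gal(K'/K)$-modules $T_i(M_{K'})$ and $T_i(N_{K'})$ are isomorphic for all $i$ and all $K'/K$ as above such that $[EK':K']$ is a power of $p$. Then $M\simeq N$.
\end{prop}

\begin{proof}
By the Krull--Schmidt property for motives and for modules, we may assume that $M$ and $N$ have no common nonzero summand. Suppose that they are not both zero, and fix complete decompositions. For each summand $V$ of either of them, choose $L_V$, $Y_V$ and $i_V$ as in Lemma \ref{carrier}, and put $Z_V=Y_V^F$. Choose a summand $U$ such that $Z_U$ is minimal for $\dom$, and such that $i_U$ is the least of the $i_V$ with $Z_V\sim Z_U$. We write $L,Y,Z,i$ for $L_U,Y_U,Z_U,i_U$.

Let $W$ be the group of $F$-automorphisms $w$ of $L$ such that the $L$-varieties $Y_w$ and $Y$ are equivalent. Let $L_0=L^W$, and let $R$ be the Weil transfer of $Y$ from $L$ to $L_0$. Put
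\[
K=L_0(R),\qquad K'=L(R_L).
\]
Then $K'/K$ is Galois with group $W$, the field $K'$ contains $L(Y)$, and $[EK':K']=[E:L]$. The variety $R_L=\prod_{w\in W}Y_w$ is equivalent to $Y$. So a smooth projective $L$-variety is isotropic over $K'$ if and only if it is isotropic over $L(Y)=F(Z)$.

The components of $(Z_V)_{K'}$ correspond to the factors of $L_V\otimes_FL$. These factors embed in $E$ over $L$, so they have $p$-power degree over $L$. It follows that the isotropic components are indexed by the set
\[
S_V=\{\,F\text{-embeddings }\sigma\colon L_V\to L\ :\ Y\dom(Y_V)_\sigma\,\},
\]
on which $W$ acts by composition. Thus $T_0(M(Z_V)_{K'})=\F[S_V]$.

Suppose that $Z_V\sim Z$. Then $S_V\neq\emptyset$ and, by symmetry, there is an $F$-embedding $\rho\colon L\to L_V$ with $Y_V\dom Y_\rho$. So $\rho$ is an isomorphism, and for $\sigma\in S_V$ we have
\[
Y\dom(Y_V)_\sigma\dom Y_{\sigma\rho}.
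\]
Since $\sigma\rho$ has finite order, these three varieties are equivalent. Hence $S_V=W\rho^{-1}$, and $\F[S_V]$ is a free $\F[W]$-module of rank one.

Let $V'$ be another summand with $Z_{V'}\sim Z$, possibly equal to $V$, and let $\sigma\in S_V$ and $\sigma'\in S_{V'}$. As both $(Y_V)_\sigma$ and $(Y_{V'})_{\sigma'}$ are equivalent to $Y$, there is a correspondence of multiplicity $1$ from the first to the second. Its corestriction is a morphism $M(Z_V)\to M(Z_{V'})$ which maps $\sigma\in\F[S_V]$ to $\sigma'\in\F[S_{V'}]$. The homomorphisms so obtained span $\Hom_W(\F[S_V],\F[S_{V'}])$. Therefore the functor $T_i((-)_{K'})$, with values in $\F[W]$-modules, is full on direct sums of summands of the motives $M(Z_V)\{i\}$ with $Z_V\sim Z$.

Let $M_0$ and $N_0$ be the sums of the summands $V$ of $M$ and of $N$, respectively, such that $Z_V\sim Z$ and $i_V=i$. If $V$ is any summand with $T_i(V_{K'})\neq0$, then $(Z_V)_{K'}$ is isotropic and $i_V\leq i$. By the choice of $U$, this forces $Z_V\sim Z$ and $i_V=i$. Hence
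\[
T_i((M_0)_{K'})=T_i(M_{K'})\simeq T_i(N_{K'})=T_i((N_0)_{K'}).
\]
These modules are nonzero, because $\F\{i\}$ is a summand of $U_{K'}$. By fullness, an isomorphism between them and its inverse lift to $f\colon M_0\to N_0$ and $g\colon N_0\to M_0$. Then $gf$ is not nilpotent, so one of its powers is a nonzero projector. This projector factors through $N_0$, and so defines a common summand of $M$ and $N$, a contradiction.
\end{proof}

\section{Motivic decompositions}
\label{decompositions}

We return to integer coefficients. Let $\cU_p$ be the set of isomorphism classes of indecomposable objects of $\cP(F,\F_p)$ which are not Artin--Tate, and let $\cU$ be the disjoint union of the sets $\cU_p$. For $M\in\cP(F,\Z)$ and $U\in\cU_p$, let $m_U(M)$ be the multiplicity of $U$ in $M/p$. By Lemma \ref{congruence}, it vanishes for all but finitely many $U\in\cU$.

The next statement is the Artin--Tate analogue of \cite[Theorems 1.8 and 1.10]{LSS}.

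\begin{prop}
\label{exchange}
For $M,N\in\cP(F,\Z)$, the following are equivalent:
\begin{enumerate}
\item $m_U(M)=m_U(N)$ for all $U\in\cU$;
\item $M\oplus\fa N\simeq N\oplus\fa M$;
\item $M\oplus A\simeq N\oplus B$ for some Artin--Tate motives $A$ and $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{nil}. Assume (1) and put $t=t(M\oplus N)$. Let $I$ be the ideal of morphisms in $\cP(F,\Z)$ which factor through an Artin--Tate motive.

For each prime $p$ dividing $t$, write $M/p\simeq V\oplus A_1$ and $N/p\simeq V\oplus A_2$ with $A_1$ and $A_2$ Artin--Tate. The identity of $V$ gives morphisms $f_p\colon M/p\to N/p$ and $g_p\colon N/p\to M/p$. By the Chinese remainder theorem, these are the reductions of integral morphisms $f$ and $g$ independent of $p$. Each $A_j$ is a summand of the reduction of an integral Artin--Tate motive. Hence $1-gf$ and $1-fg$ lie in $I+(p)$ for every $p$ dividing $t$, and so are nilpotent modulo $I+(t)$. Thus $f$ is invertible modulo $I+(t)$. Changing $g$, we may assume that $1-gf$ and $1-fg$ lie in $I+(t)$.

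Write $1-gf=yx+tz$, with $x\colon M\to A$, $y\colon A\to M$ and $A$ Artin--Tate. The homomorphism $\fa(yx)$ is induced both by $\fa(y)\circ x\colon M\to\fa M$ and by $y\circ\fa(x)\colon\fa M\to M$. By Lemma \ref{congruence}, $\fa(1-gf)$ is therefore rational from $M$ to $\fa M$ and from $\fa M$ to $M$. The same holds for $\fa(1-fg)$ and $N$.

Looking at the entries of the matrices in Lemma \ref{matrix}, we see that $\theta(\fa f,\fa g)$ is rational from $M\oplus\fa N$ to $N\oplus\fa M$, and that its inverse is rational in the opposite direction. Now (2) follows from Lemma \ref{lifting}(1).
\end{proof}

\begin{lemma}
\label{lifts}
For each $U\in\cU$ there is a motive $\tilde U\in\cP(F,\Z)$ with $m_U(\tilde U)=1$ and $m_V(\tilde U)=0$ for all other $V\in\cU$.
\end{lemma}

\begin{proof}
Let $U\in\cU_p$. Choose $M\in\cP(F,\Z)$ and a projector $e_U$ on $M/p$ defining $U$. Put $t=t(M)$; it is divisible by $p$, since $U$ is not Artin--Tate. Idempotents lift modulo nilpotent ideals. So there is $e\in\End M$ which is idempotent modulo $t$, reduces to $e_U$ modulo $p$, and vanishes modulo the other prime divisors of $t$.

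Put $\epsilon=\fa(e)$ and $\theta=\theta(\epsilon,\epsilon)$. The idempotent $\pi=\theta\diag(1,0)\,\theta^{-1}$ on $\fa M\oplus\fa M$ satisfies
\[
\pi\equiv\diag(\epsilon,1-\epsilon)\pmod t .
\]
The right-hand side is induced by the endomorphism $\diag(e,1-\epsilon)$ of $M\oplus\fa M$. By Lemmas \ref{congruence} and \ref{lifting}(2), $\pi$ comes from a projector on $M\oplus\fa M$. Let $\tilde U$ be the summand it defines. By Lemma \ref{lifting}(3), $\tilde U/p$ is the sum of $U$ and an Artin--Tate motive, and $\tilde U/\ell\simeq\fa M/\ell$ for the other primes $\ell$ dividing $t$. For the remaining primes, $\tilde U/\ell$ is Artin--Tate by Lemma \ref{congruence}.
\end{proof}

We fix such a motive $\tilde U$ for each $U\in\cU$.

\begin{thm}
\label{KS}
For every $M\in\cP(F,\Z)$ there are $U_1,\dots,U_r\in\cU$ and Artin--Tate motives $A$ and $B$ such that
\[
M\oplus A\simeq\tilde U_1\oplus\dots\oplus\tilde U_r\oplus B .
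\]
The list $U_1,\dots,U_r$ is unique up to order, and one may take $B=\fa M$.
\end{thm}

\begin{proof}
By Proposition \ref{exchange} and Lemma \ref{lifts}, such an isomorphism exists if and only if each $U$ occurs $m_U(M)$ times in the list. In that case we may take $B=\fa M$, by the same proposition.
\end{proof}

\begin{cor}
\label{K0}
The map $[M]\mapsto\bigl([\fa M],(m_U(M))_U\bigr)$ is an isomorphism
\[
K_0(\cP(F,\Z))\simeq K_0(\cA(F,\Z))\oplus\bigoplus_{U\in\cU}\Z ,
\]
where $K_0$ denotes the Grothendieck group with respect to direct sums.
\end{cor}

\begin{proof}
It is surjective by Lemma \ref{lifts}. If $m_U(M)=m_U(N)$ for all $U$, then $[M]-[N]=[\fa M]-[\fa N]$ by Proposition \ref{exchange}. This proves injectivity.
\end{proof}

\section{Classification results}

We say that two integral motives $M$ and $N$ have \emph{the same traces} if, for every prime $p$, the higher equivariant Tate traces of $M/p$ and $N/p$ are isomorphic. For objects of $\cP(F,\Z)$, Proposition \ref{modp} shows that this is equivalent to $M/p\simeq N/p$ for all $p$.

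\begin{thm}
\label{stable}
If $M,N\in\cP(F,\Z)$ have the same traces, then $M\oplus\fa N\simeq N\oplus\fa M$. Moreover, for any $M,N\in\cP(F,\Z)$ the following are equivalent:
\begin{enumerate}
\item $M$ and $N$ have the same traces, and $[\fa M]=[\fa N]$ in $K_0(\cA(F,\Z))$;
\item $M\oplus A\simeq N\oplus A$ for some Artin--Tate motive $A$;
\item $[M]=[N]$ in $K_0(\cP(F,\Z))$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from Propositions \ref{modp} and \ref{exchange}. Assume (1), and choose an Artin--Tate motive $B$ with $\fa M\oplus B\simeq\fa N\oplus B$. Then (2) holds with $A=\fa M\oplus B$. Clearly (2) implies (3). Finally, (3) implies (1) by the additivity of $\fa$ and the Krull--Schmidt property modulo each prime.
\end{proof}

\begin{example}
The condition on lattices does not follow from the one on traces. Let $\Gamma_F$ have a cyclic quotient $C$ of order $23$. Take an invertible $\Z[C]$-module whose extension to $\Z[\zeta_{23}]$ is a nonprincipal ideal. As an Artin motive, it is isomorphic to $\Z[C]$ modulo every prime. The two classes in $K_0$ differ, as one sees by tensoring with $\Z[\zeta_{23}]$ over $\Z[\Gamma_F]$ and dividing by torsion.
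\end{example}

\begin{example}
\label{notTate}
In (2), the motive $A$ cannot always be taken to be a sum of Tate motives, even when $M$ and $N$ are motives of varieties. Let $L/F$ be a separable quadratic extension with nontrivial automorphism $\sigma$. Let $B$ be a central division $L$-algebra of degree $5$ such that the classes of $B$ and $B_\sigma$ are independent in the Brauer group. For instance, take $L=\mathbb{C}(x,y,x',y')$, let $\sigma$ exchange $x,y$ with $x',y'$, and let $B$ be the symbol algebra $(x,y)_5$. Let $Y$ and $Y'$ be the Severi--Brauer fourfolds with classes $[B]$ and $2[B]$. By \cite[Theorem 1.2]{LSS}, or by Theorem \ref{moteq} below, $M=M(Y^F)$ and $N=M(Y'^F)$ satisfy (2) with $A=M(\mathbb{P}^4_L)^F$.

Suppose that they satisfy (2) with $A$ a sum of Tate motives, and let $f\colon M\to N$ be the component of an isomorphism. Let $h$ and $h'$ be the hyperplane classes on $\bar Y$ and $\bar Y'$, and write
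\[
f^*(h'^j)=a_jh^j+b_j\,\sigma(h^j)\qquad(j=0,1).
\]
Since $f^*$ is bijective on $\sigma$-anti-invariant classes, $a_j-b_j=\pm1$. The integer $b_0$ is the degree of a zero-cycle on $Y'$ over $L(Y_\sigma)$, and $b_1\sigma(h)$ is a divisor class on $Y_\sigma$ defined over $L(Y')$. By Amitsur's theorem, $Y'$ and $Y_\sigma$ are nontrivial over these respective fields, so $5$ divides $b_0$ and $b_1$. The class $2h-h'$ on $Y\times Y'$ is defined over $L$. Multiplying it by the component of $f_L$ on $Y\times Y'$ and projecting to $Y$, we see that $(2a_0-a_1)h$ is defined over $L$. Hence $a_1\equiv2a_0\pmod 5$. This is impossible, as $a_0$ and $a_1$ are congruent to $\pm1$.
\end{example}

We now describe what is lost by adding an Artin--Tate summand.

\begin{thm}
\label{exact}
Let $M\in\cP(F,\Z)$ and $t=t(M)$. The isomorphism classes of motives $N\in\cP(F,\Z)$ having the same traces as $M$ and satisfying $\fa N\simeq\fa M$ are in bijection with the finite set
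\[
\Aut(M/t)\,\backslash\,\Aut(\fa M/t)\,/\,\Aut(\fa M).
\]
The class of $N$ corresponds to the double coset of $\fa(\alpha)\circ(\beta/t)$, for any isomorphisms $\alpha\colon N/t\to M/t$ and $\beta\colon\fa M\to\fa N$.
\end{thm}

\begin{proof}
A morphism which is invertible modulo every prime divisor of $t$ is invertible modulo $t$. So $\alpha$ exists, by Proposition \ref{modp} and the Chinese remainder theorem. The double coset does not depend on the choice of $\alpha$ and $\beta$.

Suppose that $N$ and $N'$ give the same double coset. We may then choose the isomorphisms so that $\fa(\alpha)\beta\equiv\fa(\alpha')\beta'$ modulo $t$. By Theorem \ref{stable}, both $N$ and $N'$ are summands of $M\oplus\fa M$, so $t(N\oplus N')$ divides $t$. The isomorphism $\beta'\beta^{-1}$ is congruent to $\fa(\alpha'^{-1}\alpha)$, and its inverse to $\fa(\alpha^{-1}\alpha')$. Morphisms modulo $t$ lift to integral ones, so both are rational by Lemma \ref{congruence}. Hence $N\simeq N'$ by Lemma \ref{lifting}(1).

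Now let $u\in\Aut(\fa M/t)$. Lift $u$ and $u^{-1}$ to endomorphisms $f$ and $g$ of $\fa M$, and put $\theta=\theta(f,g)$. Modulo $t$ we have $\theta\equiv\diag(u,-u^{-1})$. So the idempotent $\pi=\theta\diag(1,0)\,\theta^{-1}$ is congruent to $\diag(1,0)$. As in the proof of Lemma \ref{lifts}, it comes from a projector on $M\oplus\fa M$. Let $N$ be the summand so defined. The restriction of $\theta$ to the first summand is an isomorphism $\beta\colon\fa M\to\fa N$.

The inclusions and projections of the summands $N$ and $M$ of $M\oplus\fa M$ give morphisms $\alpha\colon N\to M$ and $M\to N$. Since $\pi\equiv\diag(1,0)$, their images under $\fa$ are mutually inverse modulo $t$. By Lemma \ref{lifting}(1), $\alpha$ is invertible modulo each prime divisor of $t$, hence modulo $t$. For the other primes, $N/p\simeq\fa N/p\simeq M/p$. So $N$ has the same traces as $M$. Finally, $\fa(\alpha)\beta=2f-fgf\equiv u$ modulo $t$.
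\end{proof}

\begin{rem}
If $\Gamma_F$ acts trivially on $\fa M$, then $\Aut(\fa M)$ is a product of groups $\mathrm{GL}_r(\Z)$. The double coset of $N$ then depends only on one determinant in $(\Z/t)^\times/\{\pm1\}$ for each degree. In particular it is trivial if $t\in\{1,2,3,4,6\}$; compare \cite{PSZ} and \cite{SZ}. For a division algebra of odd prime degree $p$, the motive of the Severi--Brauer variety gives $((p-1)/2)^{p-1}$ classes \cite[Theorem 5.30]{LSS}.
\end{rem}

\section{Motivic equivalence for reductive groups}
\label{equivalence}

Let $G$ and $G'$ be reductive groups over $F$. We fix a $\ast$-equivariant isomorphism of their Dynkin diagrams and use it to identify both with $D$. Let $G^0$ be a quasi-split group with the same diagram and the same $\ast$-action. Recall that a field is \emph{$p$-special} if all its finite extensions have $p$-power degree. Every field has a $p$-special extension which is a union of finite extensions of degree prime to $p$ \cite[\S101]{EKM}.

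\begin{thm}
\label{moteq}
The following are equivalent:
\begin{enumerate}
\item for every prime $p$ and every $p$-special extension $K/F$, the groups $G_K$ and $G'_K$ have the same Tits index;
\item for every finite extension $L\subset\bar F$ of $F$ and every $\Gamma_L$-stable $\tau\subset D$, there is an isomorphism in $\CM(L,\Z)$
\[
M(X_{G_L,\tau})\oplus M(X_{G^0_L,\tau})\simeq M(X_{G'_L,\tau})\oplus M(X_{G^0_L,\tau});
\]
\item for all such $L$ and $\tau$, the motives of $X_{G_L,\tau}$ and $X_{G'_L,\tau}$ have the same class in $K_0(\CM(L,\Z))$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (3). Assume (3). Let $K/F$ be $p$-special, and let $\tau$ be stable under $\Gamma_K$. Then $\tau$ is stable under $\Gamma_L$ for some finite separable $L/F$ contained in $K$. The function $C\mapsto\dim T_0(C_K/p)$ on $\CM(L,\Z)$ is additive, and it takes finite values because cycles modulo numerical equivalence form finitely generated groups. Its value on a projective homogeneous variety is $1$ if the variety has a $K$-point, and $0$ otherwise. This proves (1).

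Assume (1). To prove (2), we may replace $F$ by $L$. Let $X$, $X'$ and $X^0$ be the three varieties of type $\tau$. The Schubert bases give
\[
\fa M(X)\simeq M(X^0)\simeq\fa M(X').
\]
By Proposition \ref{exchange}, it suffices to show that $M(X)/p\simeq M(X')/p$ for every $p$. We apply Proposition \ref{modp}, taking for $E$ the minimal extension over which $G$ and $G'$ are inner. So let $K'/K$ be a finite Galois extension over $F$ such that $\Gamma_{K'}$ acts on $D$ through a $p$-group $P$. From now on the coefficients are in $\F_p$.

Let $K''$ be a $p$-special extension of $K'$ which is a union of finite extensions of degree prime to $p$. The group $\Gamma_{K''}$ has the same image $P$. Let $\Theta\subset D$ be the set of distinguished vertices of $G_{K''}$. A $P$-orbit lies in $\Theta$ if and only if the corresponding $K'$-variety is isotropic. Since $K'/K$ is Galois and $G$ is defined over $K$, the set $\Theta$ is stable under $\Gamma_K$. Therefore so is the set
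\[
\Omega\subset\cW/\cW_{D\setminus\tau}
\]
of cosets fixed both by $\cW_{D\setminus\Theta}$ and by $P$.

Apply Theorem \ref{cells} to a minimal parabolic subgroup of $G_{K''}$. Its Levi subgroup has no proper parabolic subgroup, and $K''$ is $p$-special. So $Z_\delta$ is isotropic only when it is a single rational point. This happens exactly when $\delta$ consists of one orbit and this orbit is a Bruhat cell, that is, a cell indexed by an element of $\Omega$. It follows that the Schubert classes of dimension $i$ indexed by $\Omega$ are defined over $K''$ and give a basis of $T_i(M(X)_{K''})$.

A geometric cycle class defined over $K''$ is invariant under $P$. Taking a norm from a finite subextension, we see that it is defined over $K'$. Now $T_i$ depends only on the geometric classes defined over the given field and on their intersection numbers. Hence the same Schubert classes give a basis of $T_i(M(X)_{K'})$. The group $\Gamma_K$ permutes them through the $\ast$-action, so the graded $\Gal(K'/K)$-module $\bigoplus_iT_i(M(X)_{K'})$ is $\F_p[\Omega]$. By (1), the group $G'$ gives the same sets $\Theta$ and $\Omega$. Thus Proposition \ref{modp} applies.
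\end{proof}

\begin{rem}
The theorem includes the trialitarian groups and all Weil transfers. For inner forms of $\mathrm{PGL}_n$ and Severi--Brauer varieties, the isomorphism in (2) is \cite[Theorem 1.2]{LSS}. In that case the extra summand cannot be removed in general, by \cite[Criterion 7.1]{criteria}.
\end{rem}

We finish with a family of groups of outer type for which it can be removed.

\begin{prop}
\label{quadratic}
Assume that $F$ has characteristic different from $2$. Let $q$ and $q'$ be nondegenerate quadratic forms of dimension $2m\geq4$, with the same Witt index over every extension of $F$, and suppose that $q$ has nontrivial discriminant. For $1\leq k_1<\dots<k_r<m$, let $X$ and $X'$ be the varieties of flags of totally isotropic subspaces of these dimensions. Then $M(X)\simeq M(X')$ in $\CM(F,\Z)$.
\end{prop}

\begin{proof}
Let $Q$ and $Q'$ be the quadrics. By \cite{Vishik} (see also \cite{criteria}), there is an isomorphism $f\colon M(Q)\to M(Q')$. Comparing the Galois actions in the middle degree, we see that the discriminants agree. So an isometry between $q$ and $q'$ over $\bar F$ identifies $\fa M(X)$ with $\fa M(X')$ for all types of flags. Call a type \emph{good} if this identification is rational in both directions. By Lemma \ref{lifting}(1), it suffices to show that all types are good.

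The lattice $\fa_{m-1}M(Q)$ is the group ring of a group $\{1,s\}$ of order $2$, whose units are $\pm1$ and $\pm s$. A reflection of $Q$ induces $s$. Composing $f$ with a reflection and changing its sign if needed, we may assume that $\fa_{m-1}(f)=1$. In each other degree $j$, the lattice has rank one and $\fa_j(f)=\pm1$. If $h$ and $h'$ are the hyperplane sections, the correspondence $h^j\times h'^{\,2m-2-j}$ induces $2$ in degree $j$ and $0$ elsewhere. Adding some of these correspondences to $f$, we realize the identity. By symmetry, the type of $Q$ is good.

Let $X_k$ be the variety of flags $V_1\subset\dots\subset V_k$ of totally isotropic subspaces with $\dim V_j=j$. For $2\leq k<m$, filter $X_{k-1}\times Q$ according to the position of the isotropic line with respect to
\[
V_1\subset\dots\subset V_{k-1}\subset V_{k-1}^\perp\subset\dots\subset V_1^\perp .
\]
One stratum is an affine fibration over $X_k$, of relative dimension $k-1$. The others are affine fibrations over $X_{k-1}$. By \cite[Theorem 66.2]{EKM}, the closures of their graphs give a decomposition of $M(X_{k-1}\times Q)$ having $M(X_k)\{k-1\}$ as a summand. The chosen isometry carries this decomposition to the one for $q'$. Composing with the inclusion and the projection of this summand, we see by induction that the type of $X_k$ is good.

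Finally, $X_{k_r}\to X$ is a tower of projective bundles. The projective bundle theorem makes $M(X)$ a summand of $M(X_{k_r})$, again compatibly with the isometry. So the type of $X$ is good.
\end{proof}

We do not know whether the hypothesis on the discriminant can be dropped.

\end{document}
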